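\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of obstacle uniqueness]{A short proof of single-measurement obstacle uniqueness for the planar Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Liimatainen, Lin and Ola: two different sound-soft obstacles in a planar domain, surrounded by unknown potentials, are distinguished by one suitably chosen boundary measurement. A single weighted inequality, obtained from the divergence theorem, is used both to construct the boundary datum and to compare the two solutions. The proof needs no Morse phases, stationary phase, Schauder estimates or sets of finite perimeter. It also covers bounded complex potentials and measurements on an arbitrarily small arc.
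\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, we give an elementary proof that boundary measurements for the planar Schr\"odinger equation determine a sound-soft obstacle, even though the potential around it is unknown.

Fix a bounded domain $\Omega\subset\R^2$ whose boundary is smooth and possibly disconnected. Given an obstacle $D\Subset\Omega$ and a potential $q$, we study the Dirichlet problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta+q)u=0&\text{in }\Omega\setminus\overline D,\\
u=0&\text{on }\p D,\\
u=f&\text{on }\p\Omega.
\end{cases}
\end{equation}

\begin{definition}\label{def:conf}
A pair $(D,q)$ is called a \emph{configuration} if
\begin{enumerate}
\item[(i)] $D\Subset\Omega$ is an open set with $C^\infty$ boundary, and $\Omega\setminus\overline D$ is connected;
\item[(ii)] $q\in L^\infty(\Omega\setminus\overline D;\mathbb C)$;
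\item[(iii)] the only $H^1$ solution of \eqref{eq:main} with $f=0$ is $u=0$.
\end{enumerate}
\end{definition}

The set $D$ may be disconnected. As usual, a smooth open set lies locally on one side of its boundary, so $D$ is the interior of $\overline D$. For a configuration, \eqref{eq:main} is uniquely solvable in $H^1$, and the Dirichlet-to-Neumann (DN) map is
\[
\Lambda_{D,q}:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega),\qquad \Lambda_{D,q}f=\p_\nu u|_{\p\Omega},
\]
with $\nu$ the outer unit normal. We are concerned with the following question.
\begin{enumerate}
\item[\textbf{(IP)}] If two configurations have different obstacles, is there a datum $f$ on which their DN maps differ?
\end{enumerate}

\para{Earlier works}
Uniqueness for sound-soft obstacles in a homogeneous medium goes back to Schiffer; see \cite{LP}. A known inhomogeneous background was treated in \cite{KP}, and an unknown planar background, with data for an interval of frequencies, in \cite{Hah}. When the planar domain is known, the potential is determined by full Cauchy data \cite{Buk} and by Cauchy data on an arc \cite{IUY,GT}. The recent preprints \cite{CFKU,Har} obtain local data results for bounded coefficients.

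The recovery of both unknowns in \eqref{eq:main} was left open in \cite{LLLS}. Liimatainen, Lin and Ola \cite[Theorem 1.2]{LLO} answered (IP) affirmatively for real $C^{1,\alpha}$ potentials, with $f$ the trace of a complex geometric optics (CGO) solution. Adapting an idea of C\^arstea, Liimatainen and Tzou \cite{CLT}, they glue the two solutions across $\p\Omega$ and compare the growth of the CGO solution with a Carleman bound for a second harmonic weight. We keep this plan, as well as their device of convexifying the weight by a solution of a Poisson equation. Our contribution is to carry out the plan without the machinery on which their proof depends.

The tools we use instead have classical origins. Holomorphic phases that are real on the sound-soft boundary come from \cite{IUY,GT}, and phases that are not Morse appear in \cite{CLT}. The passage from a Carleman estimate to CGO solutions by duality is standard; see \cite{KSU}. The computation behind our estimate is Reilly's formula \cite{Rei} for a conformally Euclidean metric. For compactly supported functions, it gives H\"ormander's weighted $\bar\partial$ inequality \cite{Hor} for $\p_zv$. The use of harmonic conjugates to identify insulating cracks and cavities is well known \cite{FV,AR}, and so is the enlargement of a domain along the measured arc; see, for example, \cite{AV}.

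\para{Main result}
We prove the theorem of \cite{LLO} in the following stronger form.

\begin{theorem}[Recovery of the obstacle from one measurement]\label{thm:main}
Let $\Gamma\subset\p\Omega$ be nonempty and relatively open, and let $(D_1,q_1)$ be a configuration. There are CGO solutions $u_h$, $h>0$, of $(-\Delta+q_1)u_h=0$ in $\Omega\setminus\overline{D_1}$, vanishing on $\p D_1$, whose traces $f_h:=u_h|_{\p\Omega}\in H^{3/2}(\p\Omega)$ are supported in $\Gamma$ and have the following property. For every configuration $(D_2,q_2)$ with $D_2\ne D_1$, there is $h_*>0$ such that
\begin{equation}\label{eq:differ}
(\Lambda_{D_1,q_1}f_h)|_\Gamma\ne(\Lambda_{D_2,q_2}f_h)|_\Gamma
\qquad\text{for all }0<h<h_*.
\end{equation}
\end{theorem}

The solutions in the theorem have the form
\begin{equation}\label{eq:CGO}
u_h=\frac{e^{\Phi_1/h}-e^{\overline{\Phi_1}/h}}{2i}+e^{\varphi_1/h}r_h
=e^{\varphi_1/h}\Big(\sin\frac{\psi_1}{h}+r_h\Big),
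\end{equation}
where $\Phi_1=\varphi_1+i\psi_1$ is holomorphic and $\|r_h\|_{L^2}\to0$ as $h\to0$.

\begin{corollary}[Recovery of both unknowns]\label{cor:both}
Let $\Gamma$ be as above, and let $(D_j,q_j)$, $j=1,2$, be configurations with real $q_j\in C^{1,\alpha}(\overline\Omega\setminus D_j)$, $0<\alpha<1$. If $\Lambda_{D_1,q_1}f=\Lambda_{D_2,q_2}f$ on $\Gamma$ for every $f\in H^{1/2}(\p\Omega)$ vanishing outside $\Gamma$, then $D_1=D_2$ and $q_1=q_2$.
\end{corollary}

\begin{remark}
Taking $\Gamma=\p\Omega$ gives all of \cite[Theorem 1.2]{LLO}: for each pair of configurations there is a nonzero $f$, a CGO trace when $D_1\neq D_2$, such that $\Lambda_{D_1,q_1}f=\Lambda_{D_2,q_2}f$ implies $D_1=D_2$. Indeed, \eqref{eq:differ} forces $f_h\ne0$, and any nonzero $f$ will do when $D_1=D_2$. Our family $(f_h)$ does not depend on the second configuration, but the threshold $h_*$ does.
\end{remark}

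\para{Outline of the proof}
We push a piece of $\Gamma$ outward and remove a small disc from the added region. The boundary circle $\Sigma$ of this disc is left free, and every other boundary curve is treated as sound-soft. We take any nonconstant holomorphic function $\Phi_1$ that is real on the sound-soft boundary of the first configuration. We then let $\varphi_2$ be the harmonic function that equals $\varphi_1$ on $\Sigma$ and has zero normal derivative on the sound-soft boundary of the second. There are four steps.
\begin{enumerate}
\item The divergence theorem gives a Carleman estimate whose constant is independent of the harmonic weight. The boundary term is cancelled exactly by choosing the curvature as the Neumann datum of the convexifying function. No conformal charts or partitions of unity are needed.
\item Duality and dominated convergence give \eqref{eq:CGO}. Since $r_h=o(1)$ suffices, the critical points of $\Phi_1$ play no role. This replaces the Morse phases, interpolated amplitudes and successive corrections that \cite{LLO} imports from \cite{GT}.
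\item If $D_1\ne D_2$, then $\varphi_1-\varphi_2\ge2c>0$ on a disc $B$ in the added region. Here the open mapping theorem replaces the finite-perimeter argument of \cite{LLO}.
\item If the measurements agree, we glue the solutions and cut off near $\Sigma$, where $\varphi_1-\varphi_2\le c$. The estimate of step (1) then gives $e^{2c/h}\le Ch^{-2}e^{c/h}$, which fails for small $h$. Accepting the factor $e^{c/h}$ removes the boundary liftings and Schauder estimates that \cite{LLO} uses to obtain a polynomial bound.
\end{enumerate}
The proof of Theorem \ref{thm:main} takes for granted only elementary function theory, Hilbert space duality, and the standard existence and regularity theory for the Laplacian on smooth domains.

\para{Organization of the article}
Section \ref{sec:prel} introduces the enlarged domains, the phases and the gluing. Section \ref{sec:Carleman} contains steps (1) and (2), and Section \ref{sec:obstacle} contains steps (3) and (4). The corollary is deduced in Section \ref{sec:potential}.

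\section{Preliminaries}\label{sec:prel}

Let $(D_1,q_1)$ and $(D_2,q_2)$ be configurations. Choose a closed arc $\gamma\subset\Gamma$ and a small smooth function $b\ge0$ on $\p\Omega$ that is positive exactly in the interior of $\gamma$. Then
\[
\widetilde\Omega:=\Omega\cup\{y+t\nu(y):y\in\p\Omega,\ 0\le t<b(y)\}
\]
is a smooth domain. After a translation, $\{|x|\le2R\}\subset\widetilde\Omega\setminus\overline\Omega$ for some $R>0$. For $j=1,2$, put
\begin{align*}
M_j&:=\widetilde\Omega\setminus\big(\overline{D_j}\cup\{|x|\le R\}\big),
& S_j&:=\p\widetilde\Omega\cup\p D_j,\\
\omega&:=\{R<|x|<2R\},
& \Sigma&:=\{|x|=R\}.
\end{align*}
Each $M_j$ is a smooth connected domain containing $\omega$, and $\p M_j$ is the disjoint union of $\Sigma$ and $S_j$. We also write $\nu$ for its outer normal. We extend $q_j$ by zero to $M_j$ and set $L_j:=-\Delta+q_j$.

By a \emph{cutoff} we mean a real $\chi\in C^\infty(\R^2)$ that equals $0$ near $\{|x|\le R\}$ and $1$ near $\{|x|\ge2R\}$. Thus $\supp\nabla\chi$ is a compact subset of $\omega$. Our spaces of test functions and solutions are
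\begin{align*}
\mathcal V_j&:=\{v\in H^2(M_j)\cap H^1_0(M_j): v=0\text{ near }\Sigma\},\\
\mathcal N_j&:=\{u\in L^2(M_j): L_ju=0\text{ in }M_j,\ \chi u\in\mathcal V_j\text{ for every cutoff }\chi\}.
\end{align*}

We use three textbook facts.
\begin{enumerate}
\item[(a)] The map $\Delta:H^2(M_j)\cap H_0^1(M_j)\to L^2(M_j)$ is an isomorphism, and its inverse preserves $C^\infty(\overline{M_j})$. In particular, $C^\infty(\overline{M_j})\cap H_0^1$ is dense in $H^2\cap H_0^1$.
\item[(b)] The Poisson equation in $M_j$, with a Dirichlet condition on $\Sigma$, a Neumann condition on $S_j$ and smooth data, has a unique solution in $C^\infty(\overline{M_j})$.
\item[(c)] A real harmonic function in $C^\infty(\overline{M_j})$ with zero flux through every boundary curve has a single-valued harmonic conjugate in $C^\infty(\overline{M_j})$.
\end{enumerate}

\begin{lemma}\label{lem:phases}
There are functions $\Phi_j=\varphi_j+i\psi_j\in C^\infty(\overline{M_j})$, holomorphic in $M_j$, such that
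\begin{enumerate}
\item[(i)] $\Phi_1$ is nonconstant, does not depend on $(D_2,q_2)$, and is real on $S_1$;
\item[(ii)] $\p_\nu\varphi_j=0$ on $S_j$, and $\psi_j$ is constant on each component of $S_j$;
\item[(iii)] $\varphi_1=\varphi_2$ on $\Sigma$, and both functions have zero flux through $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real harmonic functions in $C^\infty(\overline{M_1})$ that vanish on $S_1$ form an infinite-dimensional space, since their values on $\Sigma$ are arbitrary. Hence a nonzero one, $\psi_1$, satisfies the finitely many linear conditions in (c). It is the imaginary part of a function $\Phi_1$ satisfying (i), and $\p_\nu\varphi_1=0$ on $S_1$ by the Cauchy--Riemann equations.

By (b), there is a harmonic function $\varphi_2$ in $M_2$ with $\varphi_2=\varphi_1$ on $\Sigma$ and $\p_\nu\varphi_2=0$ on $S_2$. The total flux of $\varphi_j$ through $\p M_j$ is zero, so its flux through $\Sigma$ is zero. By (c), $\varphi_2$ has a conjugate $\psi_2$, and the tangential derivative of $\psi_2$ on $S_2$ is $\pm\p_\nu\varphi_2=0$.
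\end{proof}

If $u_1\in\mathcal N_1$, then $f:=u_1|_{\p\Omega}$ belongs to $H^{3/2}(\p\Omega)$, and it is supported in $\gamma$ because $\p\Omega\setminus\gamma\subset S_1$. The restriction of $u_1$ to $\Omega\setminus\overline{D_1}$ is the solution of \eqref{eq:main} for $(D_1,q_1)$ with this datum.

\begin{lemma}\label{lem:gluing}
Let $u_1\in\mathcal N_1$ and $f=u_1|_{\p\Omega}$. If $\Lambda_{D_1,q_1}f=\Lambda_{D_2,q_2}f$ on $\Gamma$, then there is $u_2\in\mathcal N_2$ with $u_2=u_1$ in $\omega$.
\end{lemma}

\begin{proof}
In $\Omega\setminus\overline{D_2}$, let $u_2$ solve \eqref{eq:main} for $(D_2,q_2)$. It is of class $H^2$ there, since $f\in H^{3/2}$. Set $u_2:=u_1$ in $M_2\setminus\Omega$.

Let $U\subset\R^2$ be an open neighborhood of the closure of $\widetilde\Omega\setminus\Omega$ that avoids $\overline{D_1}\cup\overline{D_2}$ and meets $\p\Omega$ only within $\Gamma$. The function $u_2-u_1$ in $U\cap\Omega$ has zero Cauchy data on $U\cap\p\Omega$, so its extension by zero, $w$, belongs to $H^2_{\mathrm{loc}}(U)$. In $U\cap M_2$ we have $u_2=u_1+w$, and both terms have zero trace on $U\cap\p\widetilde\Omega$. On the rest of $S_2$, the trace of $u_2$ vanishes by \eqref{eq:main}. Hence $\chi u_2\in\mathcal V_2$ for every cutoff $\chi$. The equation $L_2u_2=0$ holds almost everywhere, so $u_2\in\mathcal N_2$.
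\end{proof}

\section{Carleman estimate and CGO solutions}\label{sec:Carleman}

\begin{proposition}\label{prop:Carleman}
Let $j\in\{1,2\}$. There is a constant $C$, depending only on $M_j$, $\Sigma$ and $\|q_j\|_{L^\infty}$, such that
\begin{equation}\label{eq:Carleman}
\big\|(1+|\nabla\varphi|)\,e^{\varphi}v\big\|_{L^2(M_j)}\le C\,\|e^{\varphi}L_jv\|_{L^2(M_j)}
\end{equation}
for all $v\in\mathcal V_j$ and all real harmonic $\varphi\in C^\infty(\overline{M_j})$ with $\p_\nu\varphi=0$ on $S_j$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the curvature of $S_j$, that is, the tangential divergence of $\nu$. A smooth function $v$ vanishing on $S_j$ satisfies
\begin{equation}\label{eq:curvature}
\nabla v=(\p_\nu v)\nu,\qquad \Delta v-(\nabla^2v)\nu\cdot\nu=\kappa\,\p_\nu v\qquad\text{on }S_j.
\end{equation}
Put $\mu:=1+\|q_j\|_{L^\infty}$ and use (b) to solve
\[
\Delta\rho=\mu\ \text{ in }M_j,\qquad \p_\nu\rho=\kappa\ \text{ on }S_j,\qquad \rho=0\ \text{ on }\Sigma.
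\]
The weight $\theta:=\varphi+\rho$ then satisfies $\Delta\theta=\mu$ in $M_j$ and $\p_\nu\theta=\kappa$ on $S_j$.

Suppose first that $v\in\mathcal V_j\cap C^\infty(\overline{M_j})$ is real, and consider the vector field
\[
Y:=(\Delta v)\nabla v-(\nabla^2v)\nabla v-|\nabla v|^2\nabla\theta.
\]
It vanishes near $\Sigma$, and \eqref{eq:curvature} gives $Y\cdot\nu=(\kappa-\p_\nu\theta)(\p_\nu v)^2=0$ on $S_j$. Therefore $\dv(e^{2\theta}Y)$ has integral zero over $M_j$. The third derivatives of $v$ cancel in $\dv Y$, leaving
\[
\dv Y=(\Delta v)^2-|\nabla^2v|^2-2(\nabla^2v)\nabla v\cdot\nabla\theta-\mu|\nabla v|^2.
\]
Write $\nabla^2v=\frac12(\Delta v)I+A$. The symmetric trace-free $2\times2$ matrix $A$ has eigenvalues $\pm\lambda$ with $\lambda\ge0$, and $|\nabla^2v|^2=\frac12(\Delta v)^2+2\lambda^2$. Adding $2\nabla\theta\cdot Y$ to $\dv Y$, we find
\[
e^{-2\theta}\dv(e^{2\theta}Y)=\tfrac12(\Delta v)^2-\mu|\nabla v|^2
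-2\big(\lambda^2+2A\nabla v\cdot\nabla\theta+|\nabla v|^2|\nabla\theta|^2\big).
\]
The last bracket is at least $(\lambda-|\nabla v||\nabla\theta|)^2\ge0$. Multiplying by $e^{2\theta}$ and integrating gives
\begin{equation}\label{eq:first}
\mu\int_{M_j}e^{2\theta}|\nabla v|^2\,dx\le\frac12\int_{M_j}e^{2\theta}|\Delta v|^2\,dx.
\end{equation}
Next, $|\nabla v+v\nabla\theta|^2\ge0$ means that $|\nabla v|^2\ge-\nabla(v^2)\cdot\nabla\theta-v^2|\nabla\theta|^2$. Multiplying by $e^{2\theta}$ and integrating by parts gives
\begin{equation}\label{eq:second}
\int_{M_j}(\mu+|\nabla\theta|^2)e^{2\theta}|v|^2\,dx\le\int_{M_j}e^{2\theta}|\nabla v|^2\,dx.
\end{equation}

Both inequalities extend to complex $v$ by adding those for the real and imaginary parts. They extend to every $v\in\mathcal V_j$ by density: approximate $v$ in $H^2$ as in (a), and multiply the approximations by a fixed cutoff $\chi$ with $\chi v=v$.

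Now combine \eqref{eq:first} and \eqref{eq:second} with $\frac12|\Delta v|^2\le|L_jv|^2+\|q_j\|_{L^\infty}^2|v|^2$. Since $\mu\ge1$ and $\mu^2-\|q_j\|_{L^\infty}^2\ge1$, we obtain
\[
\int_{M_j}(1+|\nabla\theta|^2)e^{2\theta}|v|^2\,dx\le\int_{M_j}e^{2\theta}|L_jv|^2\,dx.
\]
This implies \eqref{eq:Carleman}, because $\rho$ and $\nabla\rho$ are bounded and do not depend on $\varphi$.
\end{proof}

\begin{lemma}\label{lem:CGO}
For every $h>0$ there is $u_h\in\mathcal N_1$ of the form \eqref{eq:CGO}, with $\|r_h\|_{L^2(M_1)}\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
All norms and integrals are over $M_1$. The function
\[
w_h:=\operatorname{Im}e^{\Phi_1/h}=e^{\varphi_1/h}\sin(\psi_1/h)
\]
is harmonic and vanishes on $S_1$. For $v\in\mathcal V_1$, Green's formula therefore gives $\int w_hL_1v\,dx=\int q_1w_hv\,dx$. By the Cauchy--Schwarz inequality and \eqref{eq:Carleman} with $\varphi=\varphi_1/h$,
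\[
\Big|\int w_hL_1v\,dx\Big|\le\varepsilon_h\|e^{\varphi_1/h}L_1v\|_{L^2},
\qquad
\varepsilon_h:=C\Big\|\frac{q_1}{1+|\nabla\varphi_1|/h}\Big\|_{L^2}.
\]
The zeros of $|\nabla\varphi_1|=|\Phi_1'|$ are isolated in $M_1$, so $\varepsilon_h\to0$ by dominated convergence.

Thus $e^{\varphi_1/h}L_1v\mapsto-\int w_hL_1v\,dx$ is a linear functional of norm at most $\varepsilon_h$ on a subspace of $L^2$. It is given by integration against some $r_h\in L^2$ with $\|r_h\|_{L^2}\le\varepsilon_h$. The function $u_h:=w_h+e^{\varphi_1/h}r_h$ then satisfies
\begin{equation}\label{eq:weak}
\int u_hL_1v\,dx=0\qquad\text{for all }v\in\mathcal V_1.
\end{equation}
In particular, $L_1u_h=0$ in $M_1$, and $u_h$ is harmonic, hence smooth, in $\omega$.

It remains to show that $\chi u_h\in\mathcal V_1$ for every cutoff $\chi$. Put
\[
g:=\chi q_1u_h+2\nabla\chi\cdot\nabla u_h+u_h\Delta\chi\in L^2,
\]
and let $z\in H^2\cap H_0^1$ solve $\Delta z=g$. For $v\in H^2\cap H_0^1$, apply \eqref{eq:weak} to $\chi v$ and integrate the term containing $\nabla\chi\cdot\nabla v$ by parts in $\omega$. This gives
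\[
\int\chi u_h\,\Delta v\,dx=\int gv\,dx=\int z\,\Delta v\,dx.
\]
By (a), $\Delta v$ ranges over all of $L^2$. Hence $\chi u_h=z\in H^2\cap H_0^1$.
\end{proof}

\section{Unique determination of the obstacle}\label{sec:obstacle}

We first show that different obstacles force $\varphi_1$ to exceed $\varphi_2$ somewhere in $\omega$. We then show that $u_h$ grows too fast there to agree with an element of $\mathcal N_2$.

\subsection{Comparison of the phases}

\begin{lemma}\label{lem:gap}
If $\varphi_1\le\varphi_2$ throughout $\omega$, then $D_1=D_2$.
\end{lemma}

\begin{proof}
The mean of the harmonic function $\varphi_1-\varphi_2$ over the circle $|x|=r$, $R\le r<2R$, is an affine function of $\log r$. By Lemma \ref{lem:phases}(iii), it vanishes together with its derivative at $r=R$, so it is identically zero. The hypothesis therefore gives $\varphi_1=\varphi_2$ in $\omega$. After adding a constant to $\psi_2$, we have $\Phi_1=\Phi_2$ in $\omega$; in particular, $\Phi_2$ is nonconstant. Let $G$ be the component of $M_1\cap M_2$ that contains $\omega$. By the identity theorem and continuity, $\Phi_1=\Phi_2$ on $\overline G$.

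The set $E:=\psi_1(S_1)\cup\psi_2(S_2)$ is finite by Lemma \ref{lem:phases}(ii). Let $\{j,k\}=\{1,2\}$ and consider the open set $T:=M_j\setminus\overline G$. We claim that
\begin{equation}\label{eq:finite}
\psi_j(\p T)\subset E.
\end{equation}
Let $x\in\p T$. Since $T$ does not meet $\{|x|<2R\}$, we have $x\notin\Sigma$. If $x\in S_j$, then $\psi_j(x)\in E$. Otherwise $x\in M_j$, and so $x\in\overline G\setminus G$. As $G$ is relatively closed in $M_1\cap M_2$, it follows that $x\in\overline{M_k}\setminus M_k$. Hence $x\in S_k$ and $\psi_j(x)=\psi_k(x)\in E$. This proves \eqref{eq:finite}.

By the open mapping theorem, $W:=\Phi_j(T)$ is a bounded open subset of $\mathbb C$. Since $\overline W=\Phi_j(\overline T)$, we have $\p W\subset\Phi_j(\p T)$. Every horizontal line that meets $W$ also meets $\p W$, so its height belongs to $E$ by \eqref{eq:finite}. The open set $W$ thus lies in finitely many lines and must be empty.

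Consequently $T$ is empty, and $M_j\subset\overline G\subset\overline{M_k}$. Hence $M_j$ does not meet $D_k$, which means that $D_k\subset\overline{D_j}$. Taking interiors gives $D_k\subset D_j$, and this holds for both choices of $(j,k)$.
\end{proof}

\subsection{Comparison of the growth rates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_h$ be the solutions of Lemma \ref{lem:CGO}. Their construction does not involve $(D_2,q_2)$. As noted before Lemma \ref{lem:gluing}, their traces $f_h$ belong to $H^{3/2}(\p\Omega)$ and are supported in $\Gamma$.

Let $D_2\ne D_1$. By Lemma \ref{lem:gap}, there are a disc $B\Subset\omega$ and a number $c>0$ such that
\[
\varphi_1-\varphi_2\ge2c\quad\text{on }B.
\]
Since the zeros of $\Phi_1'$ are isolated, we may also arrange that $\nabla\psi_1\ne0$ on $\overline B$. Because $\varphi_1=\varphi_2$ on $\Sigma$, we can fix a cutoff $\chi$ that differs from $1$ in $\omega$ only so close to $\Sigma$ that
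\[
\chi=1\quad\text{on }B,\qquad \varphi_1-\varphi_2\le c\quad\text{on }K:=\supp\nabla\chi.
\]
In what follows, $C$ denotes constants independent of $h$.

\smallskip
\emph{Lower bound.} Since $\nabla\psi_1\ne0$ on $\overline B$, one integration by parts gives $\int_B\cos(2\psi_1/h)\,dx=O(h)$. Hence $\int_B\sin^2(\psi_1/h)\,dx\to|B|/2$ as $h\to0$. As $r_h\to0$ in $L^2$, \eqref{eq:CGO} yields
\begin{equation}\label{eq:lower}
\|e^{-\varphi_2/h}u_h\|_{L^2(B)}\ge\tfrac12|B|^{1/2}e^{2c/h}
\end{equation}
for all small $h$.

\smallskip
\emph{Upper bound.} For $x\in K$ and $h<\operatorname{dist}(K,\p\omega)$, the function $u_h$ is harmonic in the disc $B(x,h)$, and $\varphi_1\le\varphi_1(x)+Ch$ there. The interior estimates for harmonic functions and \eqref{eq:CGO} give
\begin{equation}\label{eq:pointwise}
h|u_h(x)|+h^2|\nabla u_h(x)|\le C\|u_h\|_{L^2(B(x,h))}\le Ce^{\varphi_1(x)/h}.
\end{equation}
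Suppose that $\Lambda_{D_1,q_1}f_h=\Lambda_{D_2,q_2}f_h$ on $\Gamma$ for one such $h$. Lemma \ref{lem:gluing} provides $u_2\in\mathcal N_2$ with $u_2=u_h$ in $\omega$. Then $v:=\chi u_2$ belongs to $\mathcal V_2$, equals $u_h$ on $B$, and satisfies
\[
L_2v=-2\nabla\chi\cdot\nabla u_h-u_h\Delta\chi,
\]
where the right-hand side is supported in $K$. Proposition \ref{prop:Carleman} with $\varphi=-\varphi_2/h$, followed by \eqref{eq:pointwise}, gives
\begin{equation}\label{eq:upper}
\|e^{-\varphi_2/h}u_h\|_{L^2(B)}\le C\|e^{-\varphi_2/h}L_2v\|_{L^2(K)}\le Ch^{-2}e^{c/h}.
\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} give $h^2e^{c/h}\le C$. This is false for all $h$ below some $h_*>0$, which proves \eqref{eq:differ}.
\end{proof}

\section{Unique determination of the potential}\label{sec:potential}

As in \cite{LLO}, the potential is recovered by a theorem of Guillarmou and Tzou \cite[Theorem 1.1]{GT}, which we use only here. Its planar case reads as follows. Let $\mathcal O\subset\R^2$ be a smooth bounded domain, let $\Gamma\subset\p\mathcal O$ be nonempty and open, and let $q_1,q_2\in C^{1,\alpha}(\overline{\mathcal O})$ be real. If the sets
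\[
\big\{(u|_\Gamma,\p_\nu u|_\Gamma):u\in H^1(\mathcal O),\ (-\Delta+q_j)u=0,\ u=0\text{ on }\p\mathcal O\setminus\Gamma\big\},\quad j=1,2,
\]
coincide, then $q_1=q_2$.

\begin{proof}[Proof of Corollary \ref{cor:both}]
The hypothesis applies to every $f_h$, so $D_1=D_2$ by Theorem \ref{thm:main}. With $\mathcal O=\Omega\setminus\overline{D_1}$, the hypothesis then says that the two sets above coincide. Hence $q_1=q_2$.
\end{proof}

\begin{thebibliography}{CFKU26}

\bibitem[AR01]{AR}
G. Alessandrini and L. Rondi, \emph{Optimal stability for the inverse problem of multiple cavities}, J. Differential Equations \textbf{176} (2001), 356--386.

\bibitem[AV05]{AV}
G. Alessandrini and S. Vessella, \emph{Lipschitz stability for the inverse conductivity problem}, Adv. in Appl. Math. \textbf{35} (2005), 207--241.

\bibitem[Buk08]{Buk}
A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008), 19--33.

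\bibitem[CFKU26]{CFKU}
C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591 (2026).

\bibitem[CLT24]{CLT}
C. I. C\^arstea, T. Liimatainen and L. Tzou, \emph{The Calder\'on problem on Riemannian surfaces and of minimal surfaces}, arXiv:2406.16944 (2024).

\bibitem[FV89]{FV}
A. Friedman and M. Vogelius, \emph{Determining cracks by boundary measurements}, Indiana Univ. Math. J. \textbf{38} (1989), 527--556.

\bibitem[GT11]{GT}
C. Guillarmou and L. Tzou, \emph{Calder\'on inverse problem with partial data on Riemann surfaces}, Duke Math. J. \textbf{158} (2011), 83--120.

\bibitem[H\"ah98]{Hah}
P. H\"ahner, \emph{A uniqueness theorem for an inverse scattering problem in an exterior domain}, SIAM J. Math. Anal. \textbf{29} (1998), 1118--1128.

\bibitem[Har26]{Har}
B. Harrach, \emph{The planar Calder\'on problem with local boundary measurements}, arXiv:2612.41631 (2026).

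\bibitem[H\"or65]{Hor}
L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[IUY10]{IUY}
O. Yu. Imanuvilov, G. Uhlmann and M. Yamamoto, \emph{The Calder\'on problem with partial data in two dimensions}, J. Amer. Math. Soc. \textbf{23} (2010), 655--691.

\bibitem[KP98]{KP}
A. Kirsch and L. P\"aiv\"arinta, \emph{On recovering obstacles inside inhomogeneities}, Math. Methods Appl. Sci. \textbf{21} (1998), 619--651.

\bibitem[KSU07]{KSU}
C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. (2) \textbf{165} (2007), 567--591.

\bibitem[LLLS21]{LLLS}
M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, \emph{Partial data inverse problems and simultaneous recovery of boundary and coefficients for semilinear elliptic equations}, Rev. Mat. Iberoam. \textbf{37} (2021), 1553--1580.

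\bibitem[LLO26]{LLO}
T. Liimatainen, Y.-H. Lin and P. Ola, \emph{A Schiffer-type inverse obstacle problem for the planar Schr\"odinger equation with a single measurement}, arXiv:2610.12206 (2026).

\bibitem[LP67]{LP}
P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, New York, 1967.

\bibitem[Rei77]{Rei}
R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\end{thebibliography}

\end{document}
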